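\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem*{mainthmc}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bR}{\mathbf R}
\newcommand{\RG}{\mathbf R\Gamma_{\mathfrak m}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\ov}{\overline}
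\newcommand{\uw}{\underline{\omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasi-$F$-injective and Du Bois singularities]{Truncated dualizing complexes of quasi-$F$-injective and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p$ whose local cohomology has finite length in degrees less than $j$. Bhatt, Ma and Schwede proved that $\tau^{<j}\RG(R)$ is quasi-isomorphic to a complex of $k$-vector spaces when $R$ is $F$-injective. We show that quasi-$F$-injectivity suffices if $p>2$, and that quasi-$F^2$-injectivity suffices if $p=2$. In particular, quasi-$F$-split generalized Cohen--Macaulay rings of odd characteristic are Buchsbaum. A wild quotient singularity shows that this is false in characteristic $2$. We also give versions with no finite length hypothesis. For Du Bois singularities, every truncation of the dualizing complex comes from a complex on its reduced support.
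\end{abstract}

\maketitle

\section{Introduction}

Suppose that a local ring $(R,\m,k)$ is $F$-injective or Du Bois, and that $H^i_\m(R)$ has finite length for $i<j$. By a theorem of Bhatt, Ma and Schwede \cite[Main Theorem A]{BMS}, the truncation $\tau^{<j}\RG(R)$ is then quasi-isomorphic to a complex of $k$-vector spaces. We weaken both the Frobenius hypothesis and the finite length hypothesis in this theorem. For integers $l<j$, write $\tau^{[l,j)}=\tau^{\geq l}\tau^{<j}$.

\begin{mainthma}[Corollary \ref{cor:finite}]
Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$ such that $H^i_\m(R)$ has finite length for $l\leq i<j$. Assume that either
\begin{enumerate}
\item $p>2$ and $R$ is quasi-$F$-injective (for instance, quasi-$F$-split), or
\item $p=2$ and $R$ is quasi-$F^2$-injective.
\end{enumerate}
Then $\tau^{[l,j)}\RG(R)$ is isomorphic in $D(R)$ to a complex of $k$-vector spaces. So is the corresponding truncation of the dualizing complex, when $R$ has one.
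\end{mainthma}

These hypotheses are recalled in Definition \ref{def:qF}. They grew out of Yobuko's notion of quasi-$F$-splitting \cite{Yob19}, and they replace the Frobenius of $R$ by that of the Witt vectors $W_nR$. An $F$-injective ring is quasi-$F^e$-injective for every $e$, so Theorem A contains the characteristic $p$ half of \cite[Main Theorem A]{BMS}.

The new class of rings is strictly larger. For example, the cone over an abelian variety of dimension $g\geq2$ and $p$-rank $g-1$ is quasi-$F$-split by \cite[Section 3]{Yob23} and \cite[Section 7]{KTT}, but it is neither $F$-injective nor Cohen--Macaulay.

Taking $l=0$ and $j=\dim R$, we find that generalized Cohen--Macaulay rings satisfying (a) or (b) are Buchsbaum. For $F$-injective rings this is Ma's theorem \cite{Ma}. Our second result shows that characteristic $2$ is a real exception.

\begin{mainthmb}[Theorem \ref{thm:example}]
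There is a three-dimensional complete normal local domain $(R,\m)$ of characteristic $2$, with an isolated singularity, which is quasi-$F$-split and satisfies $\m H^2_\m(R)\neq0$. In particular, $R$ is not Buchsbaum.
\end{mainthmb}

Thus the theorem of Bhatt, Ma and Schwede extends to all quasi-$F^e$-injective rings of characteristic $p$ if and only if $p^e>2$.

When the local cohomology does not have finite length, the closed point should be replaced by the reduced support of the truncated dualizing complex.

\begin{mainthmc}[Corollaries \ref{cor:DB} and \ref{cor:radical}]
Let $(R,\m)$ be a Noetherian local ring, let $l<j$ be any integers, and let $I=(f_1,\dots,f_n)$ be the radical of the annihilator of $\bigoplus_{l\leq i<j}H^i_\m(R)$.
\begin{enumerate}
\item If $R$ is Du Bois and essentially of finite type over a field of characteristic zero, then $\tau^{[l,j)}\RG(R)$ is isomorphic in $D(R)$ to a complex of $R/I$-modules.
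\item Suppose that $R$ is quasi-$F^e$-injective with $p^e>2$. Let $A=\F_p[t_1,\dots,t_n]$ act through $t_i\mapsto f_i$. Then $\tau^{[l,j)}\RG(R)$ is isomorphic in $D(A)$ to a complex on which every $t_i$ acts as zero.
\end{enumerate}
In both cases $I$ annihilates $H^i_\m(R)$ for $l\leq i<j$.
\end{mainthmc}

The Du Bois half of \cite[Main Theorem A]{BMS} is the case of (a) in which $l=0$ and $I\supseteq\m$. For general $I$ the truncation need not be the direct sum of its cohomologies, even for normal log canonical or $F$-pure rings; see Example \ref{ex:nonsplit}.

\subsection{Earlier work and the method}
The Buchsbaum theory of \cite{Ma,BMS} has since been developed for tight closure in \cite{MQ} and for Frobenius closure in \cite{GMMQS}. Those papers relate truncations of $\RG(R)$ to numerical conditions on parameter ideals, whereas our concern is with which singularities force the truncation to be a complex of vector spaces.

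The proof in \cite{BMS} embeds the local cohomology of $R$ in that of its perfection. For a quasi-$F$-injective ring this map can have a kernel. We work instead with the Witt vector local cohomology complex, viewed as a complex of modules over the Cartier ring. Our goal is to show that multiplication $\m\Lotimes_RX\to X$ vanishes on cohomology, where $X$ is a truncation of $\RG(R)$. A descending induction on the degree shows that each class of $\m\Lotimes_RX$ lifts to the Witt level, and that $F^e$ kills the image of the lift. Quasi-$F^e$-injectivity then gives the vanishing.

Several ingredients come from elsewhere. Lemma \ref{lem:criterion} is a form of \cite[Lemma 2.4]{BMS}. The obstructions to lifting are Serre's Bockstein operators \cite{Ser}. Lemma \ref{lem:simplicial} is the known fact that Frobenius kills the higher homotopy of a simplicial ring \cite[Section 11]{BS}, with the ideals kept track of. The proof of Theorem C(a) is a direct adaptation of \cite[Section 4]{BMS}. The ring in Theorem B is a three-dimensional version of Artin's wild quotient singularities \cite{Art}; see also \cite{LS}. By Theorem A it is not quasi-$F^2$-injective. Quasi-$F$-split varieties that are not quasi-$F^2$-split were found earlier by Baudin \cite{Bau}.

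\section{Preliminaries}

Rings are commutative, except for the Cartier rings below. Given a surjection $A\to B$, we say that $X\in D(A)$ \emph{comes from} $D(B)$ if it is isomorphic in $D(A)$ to a complex of $B$-modules. This property passes to truncations. We write $M[\theta]$ for the kernel of an additive operator $\theta$ on $M$. Dualizing complexes are normalized, so that $\RG(R)$ is the Matlis dual of $\omega_R^\bullet$. We make no $F$-finiteness assumption and no assumption on residue fields.

\begin{definition}[\cite{Yob19,TWY,KTY}]\label{def:qF}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p$. Let $Q^e_{R,n}$ be the pushout of the maps of $W_nR$-modules
\[
F^e_*W_nR\xleftarrow{\ F^e\ }W_nR\longrightarrow R,
\]
and let $\Phi^e_{R,n}\colon R\to Q^e_{R,n}$ be the induced map. Then $R$ is \emph{quasi-$F^e$-injective} if, for some $n$, the map $H^i_\m(\Phi^e_{R,n})$ is injective for all $i$. When $e=1$ we say \emph{quasi-$F$-injective}. The module $Q^1_{R,n}=F_*(W_nR/p)$ is an $R$-module, and $R$ is \emph{quasi-$F$-split} if $\Phi^1_{R,n}$ splits for some $n$.
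\end{definition}

Here local cohomology of $W_nR$-modules is computed by the \v Cech complex on the Teichm\"uller lifts of generators of $\m$. The case $n=1$ gives $F$-injectivity and $F$-splitting.

\begin{definition}\label{def:DB}
A reduced scheme $X$, essentially of finite type over a field of characteristic zero, is \emph{Du Bois} if $\cO_X\to\underline\Omega^0_X$ is a quasi-isomorphism. We use the following description of $\underline\Omega^0_X$ from \cite{Schw}. Embed $X$ as a proper closed subscheme of a smooth connected scheme $Y$. Let $\pi\colon\widetilde Y\to Y$ be a log resolution of $(Y,X)$ that is an isomorphism outside $X$, and put $\ov X=\pi^{-1}(X)_{\rm red}$. Then $\underline\Omega^0_X\simeq\bR\pi_*\cO_{\ov X}$.
\end{definition}

We will recognize complexes of vector spaces by the following criterion.

\begin{lemma}[{cf.\ \cite[Lemma 2.4]{BMS}}]\label{lem:criterion}
Let $\n$ be a maximal ideal of a ring $A$, let $k=A/\n$, and let $X\in D(A)$. For an integer $a$, the following are equivalent.
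\begin{enumerate}
\item $\tau^{\geq a}X$ comes from $D(k)$.
\item $H^i(M\Lotimes_AX)\to H^i(k\Lotimes_AM\Lotimes_AX)$ is injective for all $i\geq a$ and all $A$-modules $M$.
\item $H^i(\n\Lotimes_AX)\to H^i(X)$ is zero for all $i\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). The groups in (b) do not change if $X$ is replaced by $\tau^{\geq a}X$. After this replacement $Y=M\Lotimes_AX$ comes from $D(k)$, so multiplication splits $Y\to k\Lotimes_AY$. This gives (b).

By the triangle $\n\Lotimes_AX\to X\to k\Lotimes_AX$, condition (c) is equivalent to the case $M=A$ of (b). If it holds, then $\tau^{\geq a}X\to\tau^{\geq a}(k\Lotimes_AX)$ is injective on cohomology. The target is the direct sum of its shifted cohomology spaces. Projecting each of these onto the image of $H^i(X)$ gives the quasi-isomorphism required in (a).
\end{proof}

\subsection{Cartier modules}
We recall the $p$-typical Cartier ring $\E_A$ of an $\F_p$-algebra $A$; see \cite[Chapter IV]{Zin}. It is an associative ring, functorial in $A$. Its elements are uniquely of the form
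\[
\sum_{m,n\geq0}V^m[c_{mn}]F^n,\qquad c_{mn}\in A,
\]
where for each $m$ almost all $c_{mn}$ vanish. One has $[0]=0$, $[1]=1$, $[cc']=[c][c']$ and $FV=VF=p$. If $\sigma$ is the endomorphism of $\E_A$ induced by the Frobenius of $A$, then $\sigma[c]=[c]^p$ and
\begin{equation}\label{eq:commute}
F\epsilon=\sigma(\epsilon)F,\qquad \epsilon V=V\sigma(\epsilon)\qquad(\epsilon\in\E_A).
\end{equation}
The quotient $\E_A/V\E_A$ is the twisted polynomial ring $\bigoplus_nAF^n$, with $[c]$ mapping to $c$. For an ideal $J\subseteq A$, the sums with all $c_{mn}\in J$ form a two-sided ideal $\E_J$.

A left $\E_A$-module $M$ is \emph{reduced} if $V$ is injective on $M$ and $M=\varprojlim M/V^nM$. For example, if $B$ is an $A$-algebra, then $W(B)$ with its usual operators is a reduced $\E_A$-module.

By a \emph{reduced complex} over $A$ we mean a bounded above complex $K$ of reduced $\E_A$-modules. The quotient $\ov K=K/VK$ is a complex of $A$-modules, and there are exact sequences
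\begin{equation}\label{eq:bockstein}
0\to H^i(K)/VH^i(K)\to H^i(\ov K)\xrightarrow{\ \delta\ }H^{i+1}(K)[V]\to0.
\end{equation}
The first map is $A$-linear. By \eqref{eq:commute}, we have $\delta(fy)=[f]^p\delta(y)$ for $f\in A$.

\begin{lemma}\label{lem:nakayama}
Let $K$ be a reduced complex. If a subgroup $G\subseteq H^i(K)$ satisfies $G\subseteq VG$, then $G=0$.
\end{lemma}

\begin{proof}
Let $z_0$ be a cocycle with class in $G$. Choose successively cocycles $z_n$ with classes in $G$, and cochains $w_n$, such that $z_n=Vz_{n+1}+dw_n$. Then $z_0=d(\sum_nV^nw_n)$.
\end{proof}

We also need to lift the operation $J\Lotimes_A-$ to reduced complexes. Let $L$ be a bounded above complex of free $\E_A$-modules, so that $\ov L=L/VL$ is a complex of free $A$-modules. For an ideal $J$ of an $A$-algebra $B$, set
\[
L(J)=\varprojlim_n\ (\E_J/V^n\E_J)\otimes_{\E_A}L.
\]
Each term is a $V$-adically completed direct sum of copies of $\E_J$. Hence $L(J)$ is a reduced complex, and
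\[
\ov{L(J)}=J\otimes_A\ov L,
\]
with $[c]\otimes\ell$ reducing to $c\otimes\ov\ell$. The construction is functorial in $(B,J)$ and additive in $L$. If $J'\subseteq J$, then $L(J')\subseteq L(J)$. By \eqref{eq:commute}, $F\,L(J)\subseteq L(J^p)$.

Suppose that $L\to K$ is a quasi-isomorphism to a reduced complex. Then $\ov L\to\ov K$ is a quasi-isomorphism, since $V$ is injective on the terms of both $L$ and $K$. By completeness, $L\to K$ extends to an $\E_A$-linear map $\mu\colon L(A)\to K$. For an ideal $J\subseteq A$, the reduction of $\mu\colon L(J)\to K$ modulo $V$ is the multiplication map $J\Lotimes_A\ov K\to\ov K$.

\section{Quasi-$F$-injective singularities}

Until Theorem \ref{thm:main}, fix an $\F_p$-algebra $A$, a maximal ideal $\n\subseteq A$ with residue field $k$, and an integer $e\geq1$ with $p^e>2$. Our positive results in characteristic $p$ rest on the following statement about reduced complexes.

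\begin{proposition}\label{prop:key}
Let $K$ be a reduced complex over $A$ and let $l$ be an integer. Assume that for every $i\geq l$:
\begin{enumerate}
\item $H^i(K)[F^e]\subseteq VH^i(K)$;
\item for each $f\in\n$ there is $c\geq1$ with $[f]^cH^i(K)\subseteq VH^i(K)$.
\end{enumerate}
Then $\tau^{\geq l}\ov K$ comes from $D(k)$.
\end{proposition}

We prove it after four lemmas. The first controls the individual cohomology modules.

\begin{lemma}\label{lem:estimate}
Let $K$ be a reduced complex, let $N\subseteq H^i(K)$ be an $\E_A$-submodule, and let $T=[f]$ with $f\in A$. Suppose that $T^cN\subseteq VN$ for some $c\geq1$.
\begin{enumerate}
\item $T^bN=0$ for every integer $b\geq pc/(p-1)$. In particular, $T^{2c}N=0$.
\item If $N[F^e]\subseteq VN$, then $TN\subseteq VN$ and $T^2N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $p(b-c)\geq b$. Therefore
\[
T^bN\subseteq T^{b-c}VN=VT^{p(b-c)}N\subseteq VT^bN,
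\]
and Lemma \ref{lem:nakayama} applies.

For (b), take $c\geq1$ minimal. Put $b=\lceil pc/(p-1)\rceil$ and $c'=\lceil b/p^e\rceil$. By (a), $F^eT^{c'}N=T^{p^ec'}F^eN=0$, so $T^{c'}N\subseteq VN$. Since $p^e>2$, we have $p^{e-1}(p-1)\geq2$. Hence
\[
c\leq c'=\left\lceil\frac{c}{p^{e-1}(p-1)}\right\rceil\leq\left\lceil\frac c2\right\rceil.
\]
This forces $c=1$, and then $T^2N=0$ by (a).
\end{proof}

Choose a simplicial resolution $P\to k$ by polynomial $A$-algebras $P_r$, with faces $\partial_i$ and degeneracies $s_i$. Write $C(-)$ for the chain complex of a simplicial group, with differential $\partial=\sum(-1)^i\partial_i$. Then $C(P)$ is a free resolution of $k$ over $A$. For an ideal $J\subseteq A$, the complex $C(JP)=J\otimes_AC(P)$ computes $J\Lotimes_Ak$.

Call $t\in JP_r$ \emph{spherical} if all its faces vanish; for $r=0$ this is no condition. By Dold--Kan normalization, every homology class of $C(JP)$ has a spherical representative. If $t$ is spherical, then $[t]$ is a cycle of $C(\E_{JP})$.

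\begin{lemma}\label{lem:simplicial}
Let $J,J'\subseteq A$ be ideals with $J^p\subseteq\n J'$, and let $t\in JP_r$ be spherical. Then $[t^p]=\partial\eta$ for some $\eta\in\E_{J'P_{r+1}}$.
\end{lemma}

\begin{proof}
If $r\geq1$, put $h=s_0(t)s_1(t)^{p-1}\in J'P_{r+1}$. The simplicial identities give $\partial_1h=t^p$ and $\partial_ih=0$ for $i\neq1$. Take $\eta=-[h]$.

If $r=0$, then $t^p\in\n J'P_0$ has zero class in $H_0(C(JP'))$, where $JP'$ stands for $J'P$; this group is $J'\otimes_Ak$. So there is $h\in J'P_1$ with $\partial_0h=t^p$ and $\partial_1h=0$. Take $\eta=[h]$.
\end{proof}

Let $L$ be a bounded above complex of free $\E_A$-modules. Write $L(JP)$ for the total complex of $r\mapsto L(JP_r)$, with $L^q(JP_r)$ in degree $q-r$. Only finitely many summands occur in each degree. Thus $L(JP)$ is a reduced complex, and its reduction is $C(JP)\otimes_A\ov L$. The natural map $L(J)\to L(JP)$ reduces to $J\Lotimes_A\ov L\to k\Lotimes_AJ\Lotimes_A\ov L$.

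The shuffle product gives a pairing of complexes
\[
C(\E_{JP})\otimes_{\mathbb Z}L(P)\to L(JP),
\]
written as multiplication. The rules \eqref{eq:commute} hold for this pairing, because the degeneracies commute with $F$, $V$ and $\sigma$.

\begin{lemma}\label{lem:lift}
Let $J\subseteq\n$ be an ideal and let $i$ be an integer.
\begin{enumerate}
\item $V$ is injective on $H^i(L(JP))$.
\item The map $F^e\colon H^i(L(\n P))\to H^i(L(\n^2P))$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology of the dg ring $C(P)$ is the field $k$. Choose cocycles representing a $k$-basis of $H^*(C(P)\otimes_A\ov L)$. They define a quasi-isomorphism from a direct sum of shifts of $C(P)$ to $C(P)\otimes_A\ov L$. Both sides are K-flat over $C(P)$, so this remains a quasi-isomorphism after tensoring with $C(JP)$. Consequently $H^*(\ov{L(JP)})$ is additively generated by products $ty$, where $t\in JP_r$ is spherical and $y$ is a cocycle of $\ov{L(P)}$.

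By \eqref{eq:bockstein}, to prove (a) it suffices to lift each $ty$ to a cocycle of $L(JP)$. Lift $y$ to $\tilde y\in L(P)$ and write $d\tilde y=Vu$. Then $du=0$, since $V$ is injective on cochains. Lemma \ref{lem:simplicial}, with $J'=J$, gives $\eta\in\E_{JP_{r+1}}$ with $\partial\eta=[t^p]$. Now
\[
d([t]\tilde y)=(-1)^r[t]Vu=(-1)^rV([t^p]u)=(-1)^r\,dV(\eta u).
\]
Hence
\[
z=[t]\tilde y-(-1)^rV(\eta u)
\]
is a cocycle lifting $ty$.

For (b), take $J=\n$. We can choose $\eta$ so that $\sigma^{e-1}(\eta)\in\E_{\n^2P_{r+1}}$. This is automatic if $e\geq2$. If $e=1$, then $p\geq3$, and Lemma \ref{lem:simplicial} applies with $J'=\n^2$. With this choice,
\[
d\big(\sigma^{e-1}(\eta)F^e\tilde y\big)
=[t^{p^e}]F^e\tilde y-(-1)^rV\big(\sigma^e(\eta)F^eu\big)=F^ez.
\]
So $F^ez$ is a coboundary in $L(\n^2P)$. By \eqref{eq:bockstein}, the cocycles $z$ generate $H^*(L(\n P))$ modulo $V$. The image $G$ of the map in (b) therefore satisfies $G\subseteq VG$, and it vanishes by Lemma \ref{lem:nakayama}.
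\end{proof}

\begin{lemma}\label{lem:detect}
Let $J\subseteq\n$ be an ideal, and suppose that $\tau^{\geq i}\ov L$ comes from $D(k)$. Then $H^i(L(J))\to H^i(L(JP))$ is injective, and $H^{i-1}(L(J))\to H^{i-1}(J\otimes_A\ov L)$ is surjective.
\end{lemma}

\begin{proof}
Let $G$ be the kernel of the first map, and let $x\in G$. By Lemma \ref{lem:criterion}, the map $H^i(\ov{L(J)})\to H^i(\ov{L(JP)})$ is injective. So $x$ reduces to zero, and $x=Vx'$ for some $x'\in H^i(L(J))$. The image of $x'$ in $H^i(L(JP))$ is killed by $V$, so $x'\in G$ by Lemma \ref{lem:lift}(a). Thus $G\subseteq VG$, and $G=0$.

Using Lemma \ref{lem:lift}(a) again, we see that $V$ is injective on $H^i(L(J))$. The second assertion now follows from \eqref{eq:bockstein}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use descending induction, which starts because $K$ is bounded above. Let $a\geq l$, and suppose that $\tau^{\geq a+1}\ov K$ comes from $D(k)$. By Lemma \ref{lem:criterion}, we must show that
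\begin{equation}\label{eq:goal}
H^a(\n\Lotimes_A\ov K)\to H^a(\ov K)
\end{equation}
is zero.

Let $K'=\tau^{\leq a}K\subseteq K$ and $K''=K/K'$. Both are reduced complexes. Indeed, the module $Z^a$ of cocycles is closed and $V$-saturated in $K^a$, while $K^a/Z^a$ is a quotient of $K^a$ that embeds in $K^{a+1}$. The complex $K''$ lives in degrees $\geq a$, and
\[
H^a(K'')=0,\qquad \tau^{\geq a+1}\ov{K''}\simeq\tau^{\geq a+1}\ov K.
\]
Choose a free resolution $L'\to K'$ concentrated in degrees $\leq a$. By adjoining free generators, extend it to a bounded above free resolution $L\to K$. Then $L''=L/L'$ is a free resolution of $K''$, and $0\to L'\to L\to L''\to0$ is termwise split.

\smallskip
\noindent\emph{Step 1: $\ov{K''}$ comes from $D(k)$.}
By Lemma \ref{lem:detect} with $i=a+1$, every class in $H^a(\n\otimes_A\ov{L''})$ lifts to $H^a(L''(\n))$. Its image in $H^a(\ov{K''})$ therefore comes from $H^a(K'')=0$. In degrees $i>a$, the map $H^i(\n\otimes_A\ov{L''})\to H^i(\ov{K''})$ vanishes by the induction hypothesis. Now apply Lemma \ref{lem:criterion}.

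\smallskip
\noindent\emph{Step 2: the map $F^e\colon H^a(L''(\n))\to H^a(L''(\n^2))$ is zero.}
By Step 1 and Lemma \ref{lem:detect} with $i=a$, the target embeds in $H^a(L''(\n^2P))$. The composite into this group factors through the map of Lemma \ref{lem:lift}(b), which is zero.

\smallskip
\noindent\emph{Step 3: the map $\mu\colon H^a(L'(\n^2))\to H^a(K)$ is zero.}
For $f,g\in\n$, Lemma \ref{lem:estimate}(b) gives
\[
[f][g]H^a(K)\subseteq[f]VH^a(K)=V[f]^pH^a(K)=0.
\]
All elements of degree $a$ in $L'$ and in $L'(\n^2)$ are cocycles. Modulo $V$, each element of degree $a$ in $L'(\n^2)$ is a finite sum of elements $[f][g]\otimes\ell$, with $f,g\in\n$ and $\ell\in L'^a$. These map to zero in $H^a(K)$. So the image $G$ of $\mu$ satisfies $G\subseteq VG$, and $G=0$.

\smallskip
\noindent\emph{Step 4: conclusion.}
By Lemma \ref{lem:detect} with $i=a+1$, any class in the source of \eqref{eq:goal} lifts to some $z\in H^a(L(\n))$. By Step 2, the class $F^ez\in H^a(L(\n^2))$ maps to zero in $H^a(L''(\n^2))$. It therefore comes from $H^a(L'(\n^2))$, and Step 3 gives $F^e\mu(z)=0$. By hypothesis (a), $\mu(z)\in VH^a(K)$. Hence $\mu(z)$ reduces to zero in $H^a(\ov K)$, as required.
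\end{proof}

To apply the proposition we must truncate from above. Ordinary truncation does not commute with reduction modulo $V$, because of the last term of \eqref{eq:bockstein}. The next lemma provides a substitute.

\begin{lemma}\label{lem:top}
Let $M$ be a reduced complex over $A$, and put $H=H^j(M)$. Assume that $H[F]\subseteq VH$, and that each $f\in\n$ has a power annihilating $H^{j-1}(\ov M)$. Then there is a reduced subcomplex $K\subseteq M$, equal to $M$ in degrees $<j$ and zero in degrees $>j$, such that:
\begin{enumerate}
\item $N=H^j(K)$ is a submodule of $H$, and $N\cap VH=VN$;
\item for each $f\in\n$, a power of $[f]$ annihilates $N$;
\item $\tau^{<j}\ov K=\tau^{<j}\ov M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f\in\n$, put $T=[f]$, and choose $c\geq1$ with $f^cH^{j-1}(\ov M)=0$. By \eqref{eq:bockstein}, $T^{pc}H[V]=0$.

We first show that $T^{2c}H[F]=0$. If $h\in H[p]$, then $Fh\in H[V]$, so $FT^ch=T^{pc}Fh=0$. By assumption $T^ch=Vh'$ for some $h'\in H$, and $ph'=FVh'=0$. Thus $T^cH[p]\subseteq V(H[p])$. Lemma \ref{lem:estimate}(a) gives $T^{2c}H[p]=0$, and $H[F]\subseteq H[p]$.

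For $b\geq1$, put
\[
N_b=\{h\in H: T^bF^nh=0\text{ for all }n\geq0\}.
\]
This subgroup is stable under $F$ and under $[g]$ for all $g\in A$. If cocycles $z_m$ have classes in $N_b$, then so does $\sum_mV^mz_m$, because
\[
T^bF^n\sum_mV^mz_m=\sum_mV^mT^{bp^m}F^nz_m
\]
is a coboundary. In particular, $N_b$ is an $\E_A$-submodule.

If $h\in N_b$, then $F$ kills $T^{\lceil b/p\rceil}F^nh$ for every $n$. Hence $N_b\subseteq N_{\lceil b/p\rceil+2c}$. Since $\lceil b/p\rceil+2c<b$ for $b>4c+1$, the union $N(f)=\bigcup_bN_b$ equals $N_{4c+1}$.

If $Vh\in N_b$, then $T^{pb}F^nh\in H[V]$ for every $n$, so $h\in N_{pb+pc}$. Thus $Vh\in N(f)$ implies $h\in N(f)$.

Now put $N=\bigcap_{f\in\n}N(f)$, and let $K^j$ consist of the cocycles of $M^j$ with class in $N$. We have shown that $K^j$ is closed under the series $\sum V^mz_m$, and that $Vz\in K^j$ implies $z\in K^j$. So $K^j$ is reduced, and (a) and (b) hold. Moreover $\ov{K^j}\to\ov{M^j}$ is injective, which gives (c).
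\end{proof}

We can now prove the main result in characteristic $p$.

\begin{theorem}\label{thm:main}
Let $(R,\m)$ be a quasi-$F^e$-injective Noetherian local ring of characteristic $p$, with $p^e>2$, and let $l<j$. Let $A\to R$ be a map of $\F_p$-algebras, and let $\n\subseteq A$ be a maximal ideal. Suppose that each $f\in\n$ has a power annihilating $H^i_\m(R)$ for $l\leq i<j$. Then $\tau^{[l,j)}\RG(R)$, as an object of $D(A)$, comes from $D(A/\n)$.
\end{theorem}

\begin{proof}
Choose generators $x_1,\dots,x_s$ of $\m$, and form the \v Cech complex
\[
M=\Big(W(R)\to\bigoplus_aW(R_{x_a})\to\bigoplus_{a<b}W(R_{x_ax_b})\to\cdots\Big).
\]
This is a reduced complex over $A$. Since $W_n(R_x)=(W_nR)_{[x]}$, the quotient $M/V^nM$ computes $\RG(W_nR)$. In particular, $\ov M=\RG(R)$.

We claim that $H^i(M)[F^e]\subseteq VH^i(M)$ for all $i$. Let $F^eh=0$, and take $n$ as in Definition \ref{def:qF}. The image of $h$ in $H^i_\m(W_nR)$ is killed by $F^e$. By the pushout square, the image of $h$ in $H^i_\m(R)$ is killed by $\Phi^e_{R,n}$, so it is zero. The claim follows from \eqref{eq:bockstein}.

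Since $H^j(M)[F]\subseteq H^j(M)[F^e]$, Lemma \ref{lem:top} gives a subcomplex $K\subseteq M$. It satisfies the hypotheses of Proposition \ref{prop:key}. For $l\leq i<j$, this follows from the claim and the inclusion $H^i(M)/VH^i(M)\subseteq H^i_\m(R)$. For $i=j$, it follows from the claim and parts (a) and (b) of Lemma \ref{lem:top}. Hence $\tau^{\geq l}\ov K$ comes from $D(A/\n)$, and so does its truncation $\tau^{[l,j)}\ov K=\tau^{[l,j)}\RG(R)$.
\end{proof}

The proof uses the injectivity of $H^i_\m(\Phi^e_{R,n})$ only for $l\leq i\leq j$.

\begin{corollary}\label{cor:finite}
Let $(R,\m,k)$ be quasi-$F^e$-injective with $p^e>2$. If $H^i_\m(R)$ has finite length for $l\leq i<j$, then $\tau^{[l,j)}\RG(R)\in D(R)$ comes from $D(k)$. So does $\tau^{>-j}\tau^{\leq-l}\omega_R^\bullet$, if $R$ has a dualizing complex. If $H^i_\m(R)$ has finite length for all $i<\dim R$, then $R$ is Buchsbaum.
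\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $A=R$ and $\n=\m$. The two truncations have finite length cohomology and are Matlis dual to each other, which gives the second assertion. The last one follows from Schenzel's criterion \cite{Sche}: $R$ is Buchsbaum if $\tau^{<\dim R}\RG(R)$ comes from $D(k)$.
\end{proof}

\begin{corollary}\label{cor:radical}
Let $(R,\m)$ be quasi-$F^e$-injective with $p^e>2$. Let $f_1,\dots,f_n$ lie in the radical of the annihilator of $\bigoplus_{l\leq i<j}H^i_\m(R)$, and let $A=\F_p[t_1,\dots,t_n]$ act through $t_i\mapsto f_i$. Then $\tau^{[l,j)}\RG(R)\in D(A)$ comes from $D(A/(t_1,\dots,t_n))$. In particular, the annihilator of each $H^i_\m(R)$ is a radical ideal.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\n=(t_1,\dots,t_n)$. For the last assertion, take $l=i$ and $j=i+1$.
\end{proof}

\subsection{A counterexample in characteristic two}
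We now show that the condition $p^e>2$ cannot be dropped. In this subsection $A=\F_2[[x,y,z]]$ and
\[
S=A[u,v,w]/(u^2+x^2u+x,\ v^2+yv+y,\ w^2+zw+z).
\]
Let $G$ be the group of order two generated by the $A$-algebra involution
\[
g\colon\quad u\mapsto u+x^2,\qquad v\mapsto v+y,\qquad w\mapsto w+z.
\]

\begin{theorem}\label{thm:example}
The ring $R=S^G$ is a three-dimensional complete normal local domain with an isolated singularity. The map $\Phi^1_{R,2}$ splits, and $H^2_\m(R)\cong A/(x^2,y,z)$ as an $A$-module. Thus $R$ is quasi-$F$-split, and $H^i_\m(R)$ has finite length for $i<3$, but $\m H^2_\m(R)\neq0$.
\end{theorem}

\begin{proof}
The ring $S$ is free over $A$ on the squarefree monomials in $u,v,w$. It is local, and its maximal ideal is generated by $u,v,w$. So it is regular of dimension three. At each nonmaximal prime one of $x^2,y,z$ is a unit. Hence the map $U_S\to U_R$ of punctured spectra is an \'etale $G$-torsor. This proves the first assertion.

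Following \cite{ES}, we compute local cohomology from the Hochschild--Serre spectral sequence of this torsor. We have $H^0(U_S,W_n\cO)=W_nS$ and $H^1(U_S,W_n\cO)=0$. Therefore $H^2_\m(R)=H^1(G,S)$, and there are exact sequences
\begin{equation}\label{eq:HS}
0\to H^2(G,W_nS)\to H^3_\m(W_nR)\to H^3_\m(W_nS),
\end{equation}
compatible with Frobenius and with restriction in $n$.

Next we reduce the group cohomology to one variable. For the $G$-stable subring $B=A[u,w]$, we have
\[
vS=Bv\oplus By=Bv\oplus g(Bv).
\]
So $vS$ is an induced $G$-module and has no higher cohomology. The same argument applies to the ideal generated by $w$ in $S/vS$. Put $A_1=\F_2[[x]]$ and $S_1=S/(v,w)=A_1\oplus A_1u$. For $\beta,\gamma\in A_1$, the element $s=\gamma+\beta u$ has trace and norm
\begin{equation}\label{eq:norm}
\tr(s)=\beta x^2,\qquad s\,g(s)=\gamma^2+\beta\gamma x^2+\beta^2x.
\end{equation}
It follows that
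\begin{equation}\label{eq:group}
H^i(G,S)\xrightarrow{\ \sim\ }H^i(G,S_1)=A_1/(x^2)\qquad(i>0).
\end{equation}
Taking $i=1$ gives the stated description of $H^2_\m(R)$.

We claim that $H^3_\m(\Phi^1_{R,2})$ is injective. As $R$ is reduced, the pushout square gives an exact sequence
\[
0\to W_2R\to F_*W_2R\oplus R\to Q^1_{R,2}\to0.
\]
So it suffices to show that a class $\xi\in H^3_\m(W_2R)$ with $F\xi=0$ restricts to zero in $H^3_\m(R)$. The group $H^3_\m(W_2S)$ is an extension of two copies of $H^3_\m(S)$, so Frobenius is injective on it. By \eqref{eq:HS}, $\xi$ lies in $H^2(G,W_2S)$.

Represent the image of $\xi$ in $H^2(G,W_2S_1)=W_2A_1/\tr(W_2S_1)$ by $(\alpha_0,\alpha_1)$. Since $F\xi=0$, there are $s,s'\in S_1$ with
\[
(\alpha_0^2,\alpha_1^2)=(s,s')+(g(s),g(s'))=\big(\tr(s),\ \tr(s')+s\,g(s)\big).
\]
Write $s=\gamma+\beta u$. By \eqref{eq:norm}, the second coordinate gives $\alpha_1^2\equiv\gamma^2+\beta^2x$ modulo $x^2$. Comparing coefficients of $x$ shows that $x$ divides $\beta$. Then $x^3$ divides $\alpha_0^2=\beta x^2$, so $x^2$ divides $\alpha_0$. By \eqref{eq:group}, $\xi$ restricts to zero in $H^2(G,S)$. This proves the claim.

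Finally, we show that $\omega_R\cong R$. The $S$-module $\Hom_A(S,A)$ is freely generated by the functional $\lambda$ taking the coefficient of $uvw$, and $\lambda\circ g=\lambda$. The trace $S/(g-1)S\to R$ has kernel and cokernel of finite length. Since $A$ has depth three, dualizing gives
\[
\omega_R=\Hom_A(R,A)\cong\Hom_A(S,A)^G=R\lambda.
\]
The $R$-module $Q^1_{R,2}$ is finite. By local duality, the claim now says that $\Hom_R(Q^1_{R,2},R)\to R$ is surjective. That is, $\Phi^1_{R,2}$ splits.
\end{proof}

\section{Du Bois singularities}

In this section $(R,\m)$ is a reduced local ring essentially of finite type over a field of characteristic zero. Put $X=\Spec R$ and $\uw_X^\bullet=\bR\Hom_X(\underline\Omega^0_X,\omega_X^\bullet)$.

We follow the argument of \cite[Section 4]{BMS}, with the closed point replaced by an arbitrary closed subset. Its input is the torsion-freeness theorem of Ambro and Fujino (\cite[Theorem 3.2]{Amb}, \cite[Theorem 1.12]{Fuj}), of which we need the following case. Let $D$ be a simple normal crossing divisor on a smooth scheme, and let $\pi\colon D\to X$ be projective. Then every associated point of $R^q\pi_*\omega_D$ is the image of the generic point of a stratum of $D$.

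\begin{theorem}\label{thm:DB}
Let $Z\subseteq X$ be a reduced closed subscheme. There exist $C\in D^b_{\rm coh}(Z)$ and a map $\uw_X^\bullet\to C$ in $D(X)$ such that $H^q(\uw_X^\bullet)\to H^q(C)$ is surjective for every $q$, and is bijective whenever $H^q(\uw_X^\bullet)$ is supported on $Z$.
\end{theorem}

\begin{proof}
Choose $\pi\colon\widetilde Y\to Y$ as in Definition \ref{def:DB}, projective and principalizing the ideals of both $X$ and $Z$. Then $E=\pi^{-1}(Z)_{\rm red}$ is a union of components of the simple normal crossing divisor $\ov X$. Write $\ov X=E+D$. No stratum of $D$ lies in $E$, because the crossings are normal. So no stratum of $D$ maps into $Z$. By the theorem just quoted, $H^q(\bR\pi_*\omega_D^\bullet)$ has no nonzero submodule supported on $Z$.

Push forward the exact sequence $0\to\cO_E(-D)\to\cO_{\ov X}\to\cO_D\to0$ and apply Grothendieck duality. This gives a triangle
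\[
\bR\pi_*\omega_D^\bullet\to\uw_X^\bullet\to C\xrightarrow{+1},\qquad C=\bR\pi_*\omega_E^\bullet(D).
\]
Since $E$ is reduced, $E\to X$ factors through $Z$. Thus $C$ comes from $D^b_{\rm coh}(Z)$. The images of the connecting maps $H^q(C)\to H^{q+1}(\bR\pi_*\omega_D^\bullet)$ are supported on $Z$, so they vanish. We obtain exact sequences
\[
0\to H^q(\bR\pi_*\omega_D^\bullet)\to H^q(\uw_X^\bullet)\to H^q(C)\to0.
\]
If the middle term is supported on $Z$, then so is the first term, which must then be zero.
\end{proof}

\begin{corollary}\label{cor:DB}
Suppose that $R$ is Du Bois. Let $l<j$, and let $I$ be the radical of the annihilator of $\bigoplus_{l\leq i<j}H^i_\m(R)$. Then $\tau^{>-j}\tau^{\leq-l}\omega_R^\bullet$ and $\tau^{[l,j)}\RG(R)$ come from $D(R/I)$.
\end{corollary}

\begin{proof}
Here $\uw_X^\bullet\simeq\omega_X^\bullet$. By local duality, $H^{-i}(\omega_X^\bullet)$ is supported on $Z=\Spec R/I$ for $l\leq i<j$. Theorem \ref{thm:DB} identifies the first complex with a truncation of $C$. The second complex is its Matlis dual.
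\end{proof}

This gives a form of the Buchsbaum property for a non-Cohen--Macaulay locus of any dimension. When $I=\m$, the conclusion below is the usual characterization of Buchsbaum rings \cite[Chapter I]{SV}.

\begin{corollary}\label{cor:colon}
Suppose that $R$ is Du Bois and equidimensional of dimension $d$. Let $I$ be the radical ideal of its non-Cohen--Macaulay locus. For every system of parameters $x_1,\dots,x_d$, the ideal $I$ annihilates the Koszul homology $H_r(x_1,\dots,x_d;R)$ for all $r\geq1$, and
\[
I\cdot\big((x_1,\dots,x_{r-1}):x_r\big)\subseteq(x_1,\dots,x_{r-1})\qquad(1\leq r\leq d).
\]
\end{corollary}

\begin{proof}
By local duality, $I$ is the ideal of Corollary \ref{cor:DB} for $l=0$ and $j=d$. Let $K^\bullet$ be the Koszul cochain complex on the parameters. Its cohomology has finite length, so $K^\bullet\simeq K^\bullet\otimes_R\RG(R)$. It lives in nonnegative degrees, so for $r\geq1$ we have
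\[
H_r(x_1,\dots,x_d;R)=H^{d-r}(K^\bullet)=H^{d-r}\big(K^\bullet\otimes_R\tau^{<d}\RG(R)\big).
\]
This module is killed by $I$, by Corollary \ref{cor:DB}.

The module $((x_1,\dots,x_{d-1}):x_d)/(x_1,\dots,x_{d-1})$ is a quotient of $H_1$, which proves the inclusion for $r=d$. For general $r$, apply this case to the parameters $x_1,\dots,x_{r-1},x_{r+1}^n,\dots,x_d^n,x_r$, and use Krull's intersection theorem as $n\to\infty$.
\end{proof}

\section{Further questions}

A complex of vector spaces is the direct sum of its cohomologies, but a complex of $R/I$-modules need not be. In \cite[Section 5]{BMS} it is asked whether $\tau^{>-\dim R}\omega_R^\bullet$ nevertheless splits for $F$-injective, $F$-pure, Du Bois or log canonical rings. The following example shows that it need not. It leaves open the variant of that question for rings with a unique $F$-pure or log canonical center.

\begin{example}\label{ex:nonsplit}
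Let $T$ be the section ring of an ample line bundle on an abelian surface over an algebraically closed field $k$. In positive characteristic, take the surface to be ordinary. Let $T'$ and $R$ be the local rings of $T$ and $T\otimes_kT$ at their vertices. Then $R$ is normal of dimension six. It is log canonical and Du Bois in characteristic zero, and $F$-pure in positive characteristic.

The complex $\omega_T^\bullet$ has cohomology only in degrees $-3$ and $-2$, and $H^{-2}(\omega_T^\bullet)=k^2$. Localize the projection $\omega_T^\bullet\otimes_k\omega_T^\bullet\to\omega_T^\bullet\otimes_kk^2[2]$. Its target lives in degrees $-5$ and $-4$, so we obtain a map
\[
\tau^{>-6}\omega_R^\bullet\to(\omega_{T'}^\bullet)^{\oplus2}[2]
\]
that is bijective on the top cohomology $H^{-4}$.

Suppose that the source were the direct sum of its cohomologies. Then the projection of the target onto its top cohomology would have a section in $D(R)$. Restricting scalars along the first factor $T'\to R$, we would find that $\omega_{T'}^\bullet$ is the direct sum of its two cohomologies. By \cite[Corollary 5.2]{BMS}, a dualizing complex splits in this way only for a Cohen--Macaulay ring, and $T'$ is not Cohen--Macaulay.
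\end{example}

Part (b) of Main Theorem C is weaker than the direct analogue of part (a), since its isomorphism is linear only over a polynomial ring. We do not know whether this can be improved.

\begin{question}
Let $R$ be quasi-$F^e$-injective with $p^e>2$, and let $I$ be the radical of the annihilator of $\bigoplus_{i<j}H^i_\m(R)$. Does $\tau^{<j}\RG(R)\in D(R)$ come from $D(R/I)$? Is this true at least when $R$ is $F$-pure?
\end{question}

\end{document}
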